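\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{The largest orbit of a solvable linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group acting faithfully and completely reducibly on a finite module, and let $m$ be the size of its largest orbit. We prove that $|G|\le m^{\gamma}$, where $\gamma=(79+21\log_2 3)/49=2.2915\ldots$, and that no smaller exponent is valid. The best exponent previously known was about $2.595$. We deduce that if $O_p(G)=1$, then $|G:\bF(G)|$ is at most the $\gamma$th power of the largest degree of an irreducible $p$-Brauer character of $G$.
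\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite solvable group, let $V$ be a finite faithful completely reducible $G$-module, and write $m(G,V)$ for the size of the largest $G$-orbit on $V$. Through Clifford theory, lower bounds for $m(G,V)$ become lower bounds for character degrees. One would therefore like to know the least exponent $t$ such that $|G|\le m(G,V)^t$ for all $G$ and $V$.

The exponent $2$ suffices when $|G||V|$ is odd (Espuelas \cite{Esp}), when the action is coprime (Dolfi \cite{Dol}), and in characteristic at least $5$ (Halasi and Mar\'oti \cite{HM}). It does not suffice in general, as Gluck \cite[p.~447]{Glu85} observed in 1985 using $\GL(2,2)\wr S_4$. Seress's theorem on base sizes \cite{Ser} gives the exponent $3$, and Moret\'o and Wolf \cite{MoW} used this to bound the index of the Fitting subgroup. Yang \cite[Theorem 3.4]{Y20} lowered the exponent to $\log(6\cdot 24^{1/3})/\log 3\approx 2.595$. Gluck's conjecture on character degrees, which motivated much of this work, was recently proved by Zhang \cite{Zh}. That proof replaces orbit size by a different invariant and does not determine the exponent. In this paper we determine it.

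\begin{thmA}
Let $\gamma=(79+21\log_2 3)/49=2.2915\ldots$. If $G$ is a finite solvable group and $V$ is a finite faithful completely reducible $G$-module, possibly of mixed characteristic, then
\[|G|\le m(G,V)^{\gamma}.\]
Equality holds for the irreducible group $(\GL(2,3)\wr S_4)\wr S_4$ acting on $\FF_3^{32}$.
\end{thmA}

Direct powers of this example also give equality. So no bound $|G|\le C\,m(G,V)^{t}$ holds with $t<\gamma$, whatever the constant $C$.

To handle imprimitive modules we color the blocks by orbits of a block stabilizer, a method that goes back to Gluck \cite{Glu83} and Seress \cite{Ser}. Lemma~\ref{chain} is the orbit-size form of the coordinate chain inequality in \cite[Section 3]{Zh}, and that paper also uses weighted colorings of the blocks. Our main tool is a weighted coloring theorem for solvable permutation groups (Theorem~\ref{coloring}) which loses nothing on the extremal example. In its proof, affine groups are controlled by the first two moments of a color class together with Theorem A for the point stabilizer. Thus the two theorems are proved by a joint induction.

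Theorem A has the following consequence for ordinary and modular characters.

\begin{thmB}
Let $G$ be a finite solvable group. There is a linear character $\lambda$ of $\bF(G)$ such that $|G:\bF(G)|\le |G:I_G(\lambda)|^{\gamma}$, and this exponent is best possible. If $p$ is a prime with $O_p(G)=1$, then $G$ has an irreducible $p$-Brauer character $\varphi$ with $|G:\bF(G)|\le\varphi(1)^{\gamma}$.
\end{thmB}

\section{Notation and Lemmas}

Notation:
\begin{enumerate}
\item Groups, sets and modules are finite. Logarithms are to the base $2$. We put
\[\alpha=1/\gamma=0.436392\ldots,\qquad \eta=\alpha\log 24-2=0.000843\ldots,\qquad \beta=(1+\eta)/4=0.250210\ldots.\]
The definition of $\alpha$ says that $\alpha(16\log48+5\log24)=49$, or equivalently
\begin{equation}\label{identity}
4(3-\alpha\log48)-2-\eta=\beta.
\end{equation}
\item $x^G$ is the orbit of $x$ and $G_x$ is its stabilizer. A \emph{regular pair} for $G\le\GL(W)$ is an element of $W\oplus W$ with trivial stabilizer.
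\item $\Gamma(q)$ is the group of all maps $x\mapsto ax^{\sigma}$ of $\FF_q$, with $a\ne0$ and $\sigma$ a field automorphism. Irreducibility and primitivity of linear groups refer to the prime field.
\item A \emph{coloring} of a set $\Omega$ is a function $c:\Omega\to\mathbb{Z}$. Its \emph{sum} is $\sum_i c(i)$, and its \emph{odd set} is the set of points with odd color. A permutation group on $\Omega$ acts on the colorings.
\end{enumerate}

We use the following published results.

\begin{theorem}\label{quoted}
Let $G$ be solvable.
\begin{enumerate}
\item \textup{(P\'alfy \cite{Pal}, Wolf \cite{Wol})} If $V\neq0$ is a faithful completely reducible $G$-module, then $|G|\le 24^{-1/3}|V|^{2.244}$.
\item \textup{(Dixon \cite{Dix})} If $G$ is a permutation group of degree $n$, then $|G|\le 24^{(n-1)/3}$.
\item \textup{(Seress \cite{Ser})} If $G$ is a permutation group, then some coloring with at most five colors has trivial stabilizer. If $G$ is primitive, then it has a base of size at most $4$.
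\item \textup{(Halasi and Mar\'oti \cite[Theorem 1.1]{HM})} If $G\le\GL(k,p)$ is completely reducible and $p\ge5$, then $G$ has a regular pair.
\item \textup{(Dolfi \cite[Theorem 3.4]{Dol})} If $G\le\GL(k,p)$ is primitive and $p^k\notin\{4,9,64,81\}$, then $G$ has at least $p$ orbits of regular pairs.
\end{enumerate}
\end{theorem}

The next theorem is the standard description of primitive solvable linear groups. See \cite[Sections 1--2 and Proposition 4.10]{MW}, or \cite[Theorem 2.2 and Lemmas 2.3--2.4]{Y12}, where it is collected in the form we need.

\begin{theorem}\label{structure}
Let $L\le\GL(W)$ be solvable and primitive, where $W=\FF_p^D$. Then $L$ has a normal subgroup $E$ that is a direct product of extraspecial groups for distinct primes (possibly $E=1$). With $Z=\mathbf{Z}(E)$ and $e=|E/Z|^{1/2}$, there is a power $q=p^f$ such that the following hold.
\begin{enumerate}
\item If $e=1$, then $L\le\Gamma(p^D)$.
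\item $|W|$ is a power of $q^e$, and every prime divisor of $e$ divides $q-1$.
\item $E/Z$ is a completely reducible $L$-module, and $[O_2(E),L]=O_2(E)$.
\item $|L|\le f(q-1)e^2|A|$ for some solvable group $A$ acting faithfully and completely reducibly on $E/Z$.
\item If $1\ne g\in\bF(L)$, then $|\bC_W(g)|\le|W|^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{chain}
Let $G$ act faithfully on a module $V_1\oplus\dots\oplus V_n$, or on a disjoint union $\Omega_1\cup\dots\cup\Omega_n$, permuting the parts. Let $T$ be the group induced on $\{1,\dots,n\}$ and $K$ the kernel of this action. Let $K_i$ be the group induced on the $i$th part by the elements of $K$ that are trivial on the first $i-1$ parts. Suppose that the vectors (or colorings) of the individual parts carry $G$-invariant labels. For a vector (or coloring) $x$ with components $x_i$, let $\sigma(i)$ be the label of $x_i$. Then
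\[|G|=|T|\prod_i|K_i|\qquad\text{and}\qquad |x^G|\ge|\sigma^T|\prod_i|x_i^{K_i}|.\]
Moreover, $K_i$ is subnormal in the group induced on the $i$th part by its stabilizer in $G$.
\end{lemma}
\begin{proof}
The kernels of $K$ on the first $i$ parts form a normal series of $K$ with factors $K_i$. This gives the first and last assertions. The image of $G_x$ in $T$ fixes $\sigma$. Intersecting the series with $K_x$ gives a series whose factors embed in the groups $(K_i)_{x_i}$. Hence $|G_x|\le|T_\sigma|\prod_i|(K_i)_{x_i}|$.
\end{proof}

\begin{lemma}\label{lists}
Let $S$ be a solvable permutation group on $\Omega\neq\emptyset$, and give each point a list of at least $11$ integers. Then there are $11$ colorings from these lists that have trivial stabilizer and pairwise distinct sums.
\end{lemma}
\begin{proof}
We use induction on $|\Omega|$. If $S=1$, vary the color of one point. If $S\ne1$ is not primitive, take a nontrivial invariant partition and use sums as labels in Lemma~\ref{chain}. The inductive hypothesis for $K_i$ provides a list of $11$ sums for the $i$th part, and we apply the inductive hypothesis to $T$ with these lists.

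Let $S\neq1$ be primitive of degree $n$. If $n\le4$, let $B$ be any set of $n-2$ points. Otherwise let $B$ be a base of size at most $\min(4,n-2)$; it exists by Theorem~\ref{quoted}(3), since $S\le\AGL(1,5)$ when $n=5$. Give the points of $B$ distinct colors and use these colors nowhere else. Fix the remaining colors except at two points outside $B$, which are to receive different colors. Every such coloring has trivial stabilizer. The two points have available colors $y_1<\dots<y_7$ and $z_1<\dots<z_7$. The $13$ sums $y_1+z_j$ and $y_i+z_7$ are distinct, and at most two of them have equal summands.
\end{proof}

\begin{lemma}\label{moments}
Let $S=\FF_p^k\rtimes H$ act on the affine space $\FF_p^k$ of size $n$. Let $Q$ be a subset with $p\nmid|Q|$ and centroid $o=|Q|^{-1}\sum_{z\in Q}z$. Let $u\ne0$ be a vector with $|u^H|=m$, and let $Q'=Q\,\triangle\,\{o+u\}$. Then $|Q^S|\ge n$ and $|Q^S||Q'^S|\ge n^2m/2$. If $p=2$, then $|Q'^S|\ge nm/2$.
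\end{lemma}
\begin{proof}
Let $J$ and $J'$ be the stabilizers of $Q$ and $Q'$, and write $|Q'|=|Q|+\varepsilon$. Since $J$ fixes $o$, taking linear parts embeds $J$ in $H$. Hence $|Q^S|\ge n$.

Suppose that $p$ divides $|Q'|$, as it does when $p=2$. Then $\sum_{z\in Q'}z=\varepsilon u$, and the linear parts of the elements of $J'$ fix $u$. If a translation $\tau\ne0$ fixes $Q'$, then $Q'$ is a union of cosets of $\langle\tau\rangle$. Each coset has sum $0$ if $p$ is odd and sum $\tau$ if $p=2$. So $p=2$ and $\tau=u$. Thus $|J'|\le2|H|/m$, and $|Q'^S|\ge nm/2$.

Suppose that $p\nmid|Q'|$. Then $J'$ also embeds in $H$. Put $B=\sum_{z\in Q}(z-o)\otimes(z-o)$, and define $B'$ from $Q'$ and its centroid in the same way. Expanding gives
\[B'=B+\varepsilon|Q||Q'|^{-1}\,u\otimes u.\]
The images of $J$ and $J'$ in $H$ fix $B$ and $B'$ respectively. Their intersection therefore fixes $u$ up to sign, and has order at most $2|H|/m$. Hence $|J||J'|\le2|H|^2/m$, as required.
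\end{proof}

\begin{lemma}\label{primitive}
Let $L\le\GL(W)$ be solvable and primitive, where $W=\FF_p^D$ and $p\in\{2,3\}$. One of the following holds.
\begin{enumerate}
\item[(a)] $L$ has at least five orbits of regular pairs.
\item[(b)] $L$ has at least two orbits of regular pairs, and for each $M\le L$ with $|M|<40$, at least $13$ orbits of $L$ on $W\oplus W$ contain a regular pair for $M$.
\item[(c)] $L\le\GL(2,3)$, or $L\le\Gamma(|W|)$ with $|W|\in\{2,3,4,8,16\}$.
\item[(d)] $L$ has a normal subgroup $E$ such that $E/\mathbf{Z}(E)$ is a completely reducible $L$-module, and either $|W|=81$ and $E=Q_8\otimes Q_8$, or $|W|=64$ and $E$ is extraspecial of order $27$.
\end{enumerate}
If $|W|=81$, then either $|L|\le640$, or $L$ lies in the normalizer of $Q_8\otimes Q_8$, which has order $2304$.
\end{lemma}
\begin{proof}
We use the notation of Theorem~\ref{structure}.

Assume $e=1$. If $x$ generates $\FF_{p^D}$ over $\FF_p$, then $(1,x)$ is a regular pair for $\Gamma(p^D)$. Two such pairs lie in one orbit only if their second entries have the same minimal polynomial. There are at least five monic irreducible polynomials of degree $D$ unless $p^D\in\{2,3,4,8,9,16\}$. So (a) or (c) holds.

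Assume $e>1$, with $D\ge5$ if $p=3$ and $D\ge9$ if $p=2$. We prove (b). Its first part is Theorem~\ref{quoted}(5). By Theorems~\ref{quoted}(1) and~\ref{structure}(4), $|L|\le f(q-1)e^{6.5}/2$. We claim that $|L|\le|W|^2/33$. For $e\ge8$ this follows from $f(q-1)\le2(q/3)^{2e}$ and $33e^{6.5}\le9^e$. Otherwise Theorem~\ref{structure}(2) gives $e=2,3,4,5,7$, with $|W|$ at least $3^6,2^{12},3^8,2^{20},2^{21}$ respectively. In each case $16.5\,e^{6.5}\le|W|^{2-3/(2e)}$, and the claim follows from $f(q-1)\le q^{3/2}\le|W|^{3/(2e)}$.

If $g\in L\setminus\bF(L)$, then $1\ne[g,x]\in\bF(L)$ for some $x\in\bF(L)$, and $\bC_W(g)\cap\bC_W(g^x)\le\bC_W([g,x])$. By Theorem~\ref{structure}(5), the fixed space of every $g\ne1$ thus has codimension at least $D/4$. So $g$ fixes at most $|W|^2/64$ pairs. A subgroup of order less than $40$ therefore has more than $0.4|W|^2$ regular pairs, and these meet at least $13$ orbits of $L$.

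By Theorem~\ref{structure}(2), the remaining possibilities for $(|W|,e)$ are $(9,2)$, $(64,3)$, $(81,2)$ and $(81,4)$. The first gives (c) and the second gives (d).

Assume $(|W|,e)=(81,2)$. Since $[E,L]=E$, we have $E\cong Q_8$ and $L\le\GL(2,3)\otimes B$, where $B\le\GL(2,3)$ is the irreducible group induced on the second factor. If $3$ divides $|B|$, then $B\ge\SL(2,3)$. As $\GL(2,3)/Q_8$ has order $6$, Goursat's lemma gives $1\otimes Q_8\le L$, and (d) holds for $Q_8\otimes Q_8$. Otherwise $L$ lies in $\GL(2,3)\otimes SD_{16}$, of order $384$. In this group the involutions $a\otimes b$ are given by $a^2=b^2=\pm1$, so there are $(14\cdot6+6\cdot6)/2-2=58$ noncentral involutions. There are also four subgroups of order $3$. Each of these $62$ subgroups fixes exactly $9$ vectors. Hence there are at least $6560-62\cdot80>4\cdot384$ regular pairs, and (a) holds.

Assume $(|W|,e)=(81,4)$. If $E$ has plus type, then (d) holds. Otherwise $L/E$ is a completely reducible solvable subgroup of $O^-(4,2)\cong S_5$, so $O_2(L/E)=1$. The groups $1$, $C_3$ and $S_3$ have a trivial summand on $E/Z$, contrary to $[E,L]=E$. So $5$ divides $|L|$, and $|L|$ divides $640$. The fixed spaces of the ten noncentral involutions of $E$ partition the nonzero vectors. It follows that $L$ is transitive on these $80$ vectors, and the stabilizer $L_u$ of one of them has order dividing $8$. Since $L$ preserves a symplectic form up to sign, each involution fixes at most $9$ vectors. So at least $81-3-7\cdot6>4\cdot 8$ vectors have trivial stabilizer in $L_u$, and (a) holds.

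The last assertion has been seen in each case with $|W|=81$.
\end{proof}

\begin{lemma}\label{numerical}
Let $H\le\GL(k,p)$ be solvable and irreducible, with $k\ge2$ and $n=p^k\ge8$. Put $m=m(H,\FF_p^k)$ and assume that $m\ge|H|^{\alpha}$. Then $m>k$, and the following hold.
\begin{enumerate}
\item If $p=2$, then $\Psi:=3(1-\alpha)\log n+2\log m-3\alpha\log|H|\ge2+5\alpha=4.1819\ldots$.
\item If $p$ is odd and $H\ne\GL(2,3)$, then $\Phi:=2(1-\alpha)\log n+\log m-2\alpha\log|H|\ge1+3\alpha=2.3091\ldots$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero orbit spans the space and has sum $0$, so $m>k$. The hypothesis gives
\begin{equation}\label{crude}
\Psi\ge3(1-\alpha)\log n-\alpha\log|H|,\qquad \Phi\ge2(1-\alpha)\log n-\alpha\log|H|,
\end{equation}
and Theorem~\ref{quoted}(1) gives $\alpha\log|H|\le0.9793\log n-0.6669$.

(1) If $n\ge32$, then $\Psi\ge0.7115\log n+0.6669>4.22$. If $n=16$, then $H$ lies in $\Gamma(16)$ or in $\GL(2,2)\wr S_2$. For $|H|\le60$, \eqref{crude} gives $\Psi>4.185$. Otherwise $|H|=72$, $m=9$ and $\Psi>5$. If $n=8$, then $H\le\Gamma(8)$, $m=7$ and $\Psi>4.9$.

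(2) Let $p\ge5$. By Theorem~\ref{quoted}(4), $|H|\le m^2\le n^2$. Hence
\[\Phi\ge1.1272\log n-0.3728\log|H|\ge0.3816\log n,\]
which suffices for $n\ge121$. If $n=25$ or $49$, then $H$ has index at least $3$ in $\GL(2,p)$. So $|H|\le160$ or $672$ respectively, and the first inequality gives $\Phi>2.5$.

Let $p=3$. If $k\ge8$, then $\Phi\ge0.1479\log n+0.6669>2.5$. For smaller $k$ we embed $H$ in a wreath product with primitive blocks, and use Theorem~\ref{structure} and Lemma~\ref{primitive}.

If $k=3,5,7$, then $H$ lies in $\Gamma(3^k)$ or in $C_2\wr\AGL(1,k)$. So $|H|\le kn$, and \eqref{crude} gives $\Phi>2.5$.

If $k=6$, then $H\le\GL(2,3)\wr S_3$ or $|H|\le2^6\cdot6!$. Either $|H|\le3\cdot48^3$ and \eqref{crude} gives $\Phi>2.7$, or $|H|=6\cdot48^3$, $m=512$ and $\Phi>2.8$.

If $k=4$, then $|H|\le640$, or $H$ lies in $\GL(2,3)\wr S_2$ or in the normalizer of $Q_8\otimes Q_8$. These two groups have orders $4608$ and $2304$, and orbits of sizes $64$ and $48$. If $|H|\le1536$, then \eqref{crude} gives $\Phi>2.5$. If $|H|=2304$, then $m\ge32$ and $\Phi>2.39$. If $|H|=4608$, then $m=64$ and $\Phi>2.5$.

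If $k=2$, then either $|H|\le8$ and $m\ge3$, or $|H|\le24$ and $m=8$. In both cases $\Phi>2.5$.
\end{proof}

\section{Colorings of solvable permutation groups}

In this section we prove the coloring theorem. The following definition records how much is lost when the best color at a point is replaced by another one.

\begin{definition}\label{good}
A \emph{palette} is a real-valued function $f$ on a finite set of integers, called its colors. It is \emph{good} if there are colors $a,b$ of opposite parity and numbers $X,d\ge0$ with $f(a)\ge X$ and $f(b)\ge X-d$, such that one of the following holds.
\begin{enumerate}
\item[(i)] $d\le3X$.
\item[(ii)] $X=\log3-\alpha\log6=0.4569\ldots$ and $d=\log3$.
\item[(iii)] $X=3-\alpha\log48=0.5627\ldots$ and $d=3$.
\item[(iv)] $X=\beta$ and $d=1$.
\item[(v)] $X=0$, $d=\alpha$, and $f\ge-1$ at some third color.
\end{enumerate}
\end{definition}

We call the item that holds the \emph{type}. Types (ii) and (iii) come from $\GL(2,2)$ and $\GL(2,3)$. Types (iv) and (v) come from the two wreath products that lead to the extremal group. By inspection,
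\begin{equation}\label{costs}
d\le\alpha+4.6X\ \text{ always},\qquad d\le\alpha+3X\ \text{ except in type (iii)},\qquad d\le4X\ \text{ in types (i), (ii), (iv)}.
\end{equation}

Let $S$ be a permutation group on $\Omega\ne\emptyset$, and give each $i\in\Omega$ a good palette $f_i$. For a coloring $c$ that uses a color of $f_i$ at each point $i$, put
\[g(c)=\log|c^S|-\alpha\log|S|,\qquad \val(c)=g(c)+\sum_i f_i(c(i)).\]
The \emph{induced palette} $F$ is defined by letting $F(t)$ be the largest value of such a coloring with sum $t$.

\begin{theorem}\label{coloring}
Let $S$ be solvable, and assume that Theorem A holds for all modules of order at most $|\Omega|$. Then the induced palette is good. In particular, some coloring has $\val(c)\ge0$.
\end{theorem}

We use two criteria, both immediate from Definition~\ref{good}.
\begin{enumerate}
\item[(G1)] If two colorings with sums of opposite parity have values $u,v$ with $2u+v\ge0$, then $F$ is good of type (i). This holds in particular if $u+v\ge0$, after interchanging $u$ and $v$ if necessary.
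\item[(G2)] If all points except $k$ can be colored so that, for each color $j$ at $k$, the resulting coloring has value at least $f_k(j)$, then $F$ is good.
\end{enumerate}

Fix $a_i,b_i,X_i,d_i$ and a type for each point. Number the points $1,\dots,n$ so that $X_1\le X_2\le\cdots$, and put $\Sigma=\sum_iX_i$. Let $c_0$ be the coloring $i\mapsto a_i$. To \emph{switch} $i$ is to interchange $a_i$ and $b_i$ at $i$. This changes the parity of the sum, and adds $i$ to the odd set or removes it. We write $c_i$, $c_{ij}$, and so on, for the colorings obtained from $c_0$ by switching the indicated points. For example, $\val(c_{ij})\ge g(c_{ij})+\Sigma-d_i-d_j$. Note that the orbit of a coloring is at least as large as the orbit of its odd set.

\begin{lemma}\label{prime}
If $S$ is solvable and transitive of prime degree $p$, then $F$ is good.
\end{lemma}
\begin{proof}
Put $\ell=\log p$ and $w=\ell-\alpha\log|S|$. Every coloring has $g\ge w-\ell$, and every nonconstant coloring has $g\ge w$. Since $|S|$ divides $p(p-1)$, we have $w=1-\alpha$ for $p=2$, $w>0.4569$ for $p=3$, and $w>0.454$ for $p=7$. For $p\ge11$ we have $w\ge(1-2\alpha)\ell>0.44$. Thus $w>\alpha$ unless $p=5$ and $|S|=20$, in which case $w=0.43587\ldots$.

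Put $x=X_1$ and $d=d_1$. One of $c_0$ and $c_1$ is nonconstant. If $c_0$ is nonconstant, then
\begin{equation}\label{nonconstant}
2\val(c_0)+\val(c_1)\ge3px+3w-d-\ell.
\end{equation}
If $c_0$ is constant, then $\val(c_0)\ge px+w-\ell$ and $\val(c_1)\ge px+w-d$. In both cases (G1) applies provided that
\begin{equation}\label{star}
3px+3w\ge\min(2d+\ell,\ d+2\ell).
\end{equation}
If the point $1$ has type (ii), (iii) or (iv), then the following bounds for the two sides prove \eqref{star} for $p\le5$.
\[\begin{array}{c|ccc}
 & \text{(ii)} & \text{(iii)} & \text{(iv)}\\ \hline
p=2 & 4.43>3.59 & 5.06>5 & 3.19>3\\
p=3 & 5.48>4.76 & 6.43>6.17 & 3.62>3.59\\
p=5 & 8.16>5.50 & 9.74>7.65 & 5.06>4.33
\end{array}\]
With $w$ replaced by $0.4358$, the left side grows faster than the right side for $p\ge5$. So \eqref{star} holds for these types and all $p$. We may assume that the point $1$ has type (i) or (v).

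Let $p=2$. In type (i), \eqref{star} holds because $6x\ge2d$ and $3w>1$. In type (v), \eqref{nonconstant} is positive, so we may assume that $c_0$ is constant. Giving the point $1$ the colors $b_1$, $a_1$ and its third color then produces values at least $1-2\alpha>0$, $-\alpha$ and $-1$. So $F$ has type (v).

Let $p\ge3$. Suppose that $d_i\le w$ for some $i$. Choose two further points $j,k$, and give $i$ whichever of $a_i,b_i$ differs from $a_j$. Keep the colors of $c_0$ at all other points except $k$. Every completion is nonconstant, and (G2) applies. So we may assume that $d_i>w$ for all $i$. In type (i) we now have $3px+3w-2d\ge(p+1)w\ge\ell$, which gives \eqref{star}.

In type (v) we have $\alpha>w$, so $|S|=20$. If $X_2\ge0.001$, then $X_2>\alpha-w$, and the argument just given applies with $i=1$ and $j=2$. Otherwise $d_1+d_2<0.88$. The odd sets of $c_0,c_1,c_2,c_{12}$ have sizes $t,t+1,t+1,t+2$ in some order, where $0\le t\le3$. Hence two of these colorings differ by one switch, with one odd set of size $2$ or $3$ and the other nonempty and proper. Their orbits have sizes at least $10$ and $5$. Their values satisfy $2u+v\ge3w+2-3\cdot0.88>0$.
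\end{proof}

\begin{lemma}\label{four}
If $S=A_4$ or $S_4$ in its natural action, then $F$ is good.
\end{lemma}
\begin{proof}
Put $\theta=\log6-2-\eta=0.58411\ldots$. Every coloring has $g\ge-2-\eta$, and a nonconstant one has $g\ge-\eta$. If the odd set has size $2$, then $g\ge\theta$. If at least three colors occur, then $g\ge1+\theta$. Let $Q$ be the odd set of $c_0$.

If $|Q|=2$, then $2\val(c_0)+\val(c_1)\ge12X_1-d_1+2\theta-\eta>0$ by \eqref{costs}. If $|Q|$ is odd, then the odd set of $c_j$ has size $2$ for some $j\in\{1,2\}$, and $2\val(c_0)+\val(c_j)\ge9X_j-d_j+\theta-2\eta>0$. So we may assume that $|Q|\in\{0,4\}$.

Put $x=X_1$ and $y=X_2$, so that $\Sigma\ge x+3y\ge4x$. The values $u_0,u_1,u_2$ of $c_0,c_1,c_{12}$ satisfy
\[u_0\ge\Sigma-2-\eta,\qquad u_1\ge\Sigma-d_1-\eta,\qquad u_2\ge\Sigma-d_1-d_2+\theta.\]
If the point $1$ has type (iii), then \eqref{identity} gives $u_0\ge\beta$ and $u_1\ge\beta-1$, so $F$ has type (iv). If the point $2$ has type (iii) and the point $1$ does not, then \eqref{costs} gives $2u_1+u_0\ge3.06-3x-2\alpha>0$. Assume from now on that neither point has type (iii). We consider the type of the point $1$.

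\emph{Type} (i). Here $2u_1+u_2\ge9y-6x-d_2+\theta-2\eta\ge\theta-2\eta-\alpha>0$.

\emph{Type} (ii). Here $u_1>0.24$ and $u_0>-0.18$, so (G1) applies.

\emph{Type} (iv). As $y\ge\beta$, the point $2$ has type (i), (ii) or (iv), and in each case $3y-d_2\ge3\beta-1$. Since $4\beta=1+\eta$, we obtain
\[u_1\ge0,\qquad u_2\ge\log6-3>-\alpha,\qquad u_0\ge-1.\]
If $a_1=a_2$ and $b_1=b_2$, then the three sums are distinct and $F$ has type (v). If $a_1\ne a_2$, then $c_0$ is nonconstant and $u_0\ge1$. If $b_1\ne b_2$, then $c_{12}$ has the three distinct colors $b_1,b_2,a_3$, and $u_2>0$. In the last two cases (G1) applies.

\emph{Type} (v). Suppose that $d_i\le\theta$ for some $i\ne1$, and let $j,k$ be the other two points. Give $j$ the color $a_j$, and give $i$ whichever of $a_i,b_i$ differs from $a_j$. Give the point $1$ one of its three colors that differs from both. The cost is at most $\theta+1$ and every completion has three colors, so (G2) applies. Otherwise $d_2>\theta$, so the point $2$ does not have type (v) and $d_2\le4y$. Then
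\[2u_1+u_2\ge9y-d_2-3\alpha+\theta-2\eta\ge\tfrac94\theta-3\alpha-2\eta>0.003. \qedhere\]
\end{proof}

\begin{lemma}\label{affine}
Let $S=\FF_p^k\rtimes H$ be solvable and primitive of degree $n=p^k\ge8$, where $k\ge2$. If Theorem A holds for $H$ on $\FF_p^k$, then $F$ is good.
\end{lemma}
\begin{proof}
Assume first that $H\ne\GL(2,3)$. Let $\mathcal O$ be a largest orbit of $H$ on vectors, of size $m$. Choose $c\in\{c_0,c_1\}$ whose odd set has size prime to $p$, and let $o$ be the centroid of this set. Choose $j\in o+\mathcal O$ with $X_j$ least, and obtain $c'$ from $c$ by switching $j$. Then
\[\Sigma\ge mX_j+(n-m)X_1,\qquad \val(c)\ge g(c)+\Sigma-d_1,\qquad \val(c')\ge g(c')+\Sigma-d_1-d_j.\]

Let $p$ be odd. Since $m\ge3$ and $X_j\ge X_1$, \eqref{costs} gives
\[2\Sigma-2d_1-d_j\ge-3\alpha+(2n-13.8)X_1\ge-3\alpha.\]
By Lemmas~\ref{moments} and~\ref{numerical}, $\val(c)+\val(c')\ge\Phi-1-3\alpha\ge0$.

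Let $p=2$. Since $m\ge4$, we get in the same way
\[3\Sigma-3d_1-2d_j\ge-5\alpha+(3n-23)X_1\ge-5\alpha.\]
Hence $2\val(c')+\val(c)\ge\Psi-2-5\alpha\ge0$. In both cases (G1) applies.

It remains to treat $S=\AGL(2,3)$. The orbit of a subset has size at least $9$ if the subset is nonempty and proper. It has size at least $36$ if the subset has $2$, $4$, $5$ or $7$ points, and size $72$ if the subset or its complement consists of three noncollinear points. The corresponding lower bounds for $g$ are $-0.651$, $1.349$ and $2.349$. Also $\Sigma\ge X_1+8X_2$.

Suppose that the odd set of $c_0$ is nonempty and proper. Then so is that of $c_j$ for some $j\in\{1,2\}$, and one of these two sets has size $2$, $4$, $5$ or $7$. The values of the two colorings satisfy $2u+v\ge2.047+3\Sigma-2d_j>0$.

Suppose that the odd set of $c_0$ is empty or is all of $\Omega$. Then
\[2\val(c_{12})+\val(c_1)\ge2.047+3\Sigma-3d_1-2d_2\ge2.047-5\alpha+4X_2,\]
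which is positive if $X_2\ge0.04$. If $X_2<0.04$, then $d_1,d_2<0.621$. Among the six points off the line through $1$ and $2$, choose $j$ with $X_j$ least. Then
\[2\val(c_{12})+\val(c_{12j})\ge5.047-6\cdot0.621+18X_j-d_j>0. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coloring}]
We use induction on $|\Omega|$. If $S=1$, apply (G2) to $c_0$. A nontrivial primitive solvable group is affine, and so is covered by Lemmas~\ref{prime}, \ref{four} and~\ref{affine}.

Otherwise $S$ has an invariant partition $\Omega_1,\dots,\Omega_r$ with $1<r<|\Omega|$. Apply Lemma~\ref{chain} with sums as labels. By induction, the palette $F_i$ induced by $K_i$ on $\Omega_i$ is good. By induction again, the palette $F'$ induced by $T$ from $F_1,\dots,F_r$ is good. Given a coloring $\sigma$ of the parts, color each $\Omega_i$ so that the value $F_i(\sigma(i))$ is attained. The resulting coloring of $\Omega$ has the same sum as $\sigma$, and by Lemma~\ref{chain} its value is at least that of $\sigma$. So $F\ge F'$ wherever $F'$ is defined, and $F$ is good.
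\end{proof}

\section{The orbit theorem}

We first show that the small primitive groups give good palettes.

\begin{lemma}\label{small}
Let $L\le\GL(W)$ be as in Lemma~\ref{primitive}(c) or (d). There is an $L$-invariant function $s:W\to\{0,1\}$ such that, for every subnormal subgroup $M$ of $L$, the palette
\[f_M(j)=\max\{\log|w^M|:\ s(w)=j\}-\alpha\log|M|\]
is good.
\end{lemma}
\begin{proof}
In case (c), let $s(w)=1$ exactly when $w\ne0$, and put $m=m(M,W)$. The palette has type (i) if $m^2\ge|M|^{3\alpha}$. Since $3\alpha<4/3$, this holds if $m^3\ge|M|^2$. It has type (ii) if $(|M|,m)=(6,3)$. It has type (iii) if $(|M|,m)=(21,7)$, or if $|M|\le48$ and $m=8$. This covers all subgroups of $\Gamma(q)$ for $q\in\{2,3,4,8\}$.

Let $M\le\GL(2,3)$. If $|M|\le4$, then $m=|M|$. If $|M|=6,8,12$, then $m\ge3,4,6$ respectively. If $|M|\ge16$, then $Q_8\le M$ and $m=8$. All these cases are covered.

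Let $M\le\Gamma(16)$, and let $t$ be the number of multiplications in $M$. If $t=15$, then $m^2=225>60^{3\alpha}$. If $t\le3$, then $M$ has at most one involution and has a regular orbit. If $t=5$ and $|M|\le10$, then $m\ge5$. If $t=5$ and $|M|=20$, then each of the five Sylow $2$-subgroups fixes at most one nonzero vector, so $m\ge10$. Each case gives type (i).

In case (d), put $Z=\mathbf{Z}(E)$ and let $N$ be the normalizer of $E$ in $\GL(W)$. Then $N/E$ acts faithfully on $E/Z$.

If $|W|=81$, identify $W$ with the $2\times2$ matrices over $\FF_3$. Then $N$ is generated by transposition and the maps $x\mapsto axb$ with $a,b\in\GL(2,3)$. Let $\mathcal O_1$ and $\mathcal O_0$ consist of the matrices of ranks $1$ and $2$.

If $|W|=64$, then $N=\Gamma\mathrm U(3,2)$ has order $1296$. Let $\mathcal O_1$ consist of the $27$ nonzero isotropic vectors and $\mathcal O_0$ of the $36$ nonisotropic ones.

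In both cases $E$ is regular on $\mathcal O_1$, and $N$ is transitive on $\mathcal O_0$ with stabilizers of order $48$ or $36$ respectively. Let $s$ be the characteristic function of $\mathcal O_1$, and let $m_j$ be the size of the largest $M$-orbit in $\mathcal O_j$. By (G1), it is enough to prove that $m_0m_1\ge|M|^{2\alpha}$. Note that $m_1\ge|M\cap E|$.

If $E\le M$, then $m_0m_1\ge\frac23|M|\ge|M|^{2\alpha}$, because $|M|\ge27$ and $27^{1-2\alpha}>\frac32$. If $M\le E$, then $m_1=|M|$. Assume that neither inclusion holds. As $M$ is subnormal, $E/Z$ is a completely reducible $M$-module, and
\[Y:=[E/Z,M]=[E/Z,M,\dots,M]\le(M\cap E)Z/Z.\]
So $Y$ is a proper nonzero summand of $E/Z$, and $M/(M\cap E)$ acts on it faithfully and completely reducibly.

If $|W|=64$, then $|Y|=3$ and $|M:M\cap E|=2$. Also $m_0\ge2$, since $\mathcal O_0$ spans $W$. If $|W|=81$, then $Y$ is nondegenerate for the commutator form, being orthogonal to the complementary summand $\bC_{E/Z}(M)$. So $|Y|=4$ and $|M:M\cap E|\in\{3,6\}$. The preimage of $Y$ in $E$ is then a quaternion subgroup of $M$ containing $-1$, and so $m_0\ge8$. In both cases $m_0m_1\ge|M|$.
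\end{proof}

We can now prove the main theorem, which we recall.

\begin{thmA}
If $G$ is solvable and $V$ is a faithful completely reducible $G$-module, then $m(G,V)\ge|G|^{\alpha}$. Equality holds for $(\GL(2,3)\wr S_4)\wr S_4$ on $\FF_3^{32}$.
\end{thmA}
\begin{proof}
We use induction on $|V|$. In particular, Theorem~\ref{coloring} is available for permutation groups of degree less than $|V|$. We repeatedly use the inequality $|x^G||y^G|\ge|(x,y)^G|$. As $\alpha<1/2$, it shows that a regular pair suffices.

Step 1. We may assume that $V$ is irreducible of characteristic $2$ or $3$. Indeed, suppose that $V=V_1\oplus V_2$ for nonzero submodules $V_i$, and put $C=\bC_G(V_1)$. By Clifford's theorem $C$ is completely reducible on $V_2$. Lemma~\ref{chain} gives $m(G,V)\ge m(G/C,V_1)\,m(C,V_2)$, and induction applies. If $V$ is irreducible of characteristic at least $5$, use Theorem~\ref{quoted}(4).

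Write $V=W_1\oplus\dots\oplus W_n$ with $n\ge1$, where $G$ permutes the summands transitively and the stabilizer of $W=W_1$ induces a primitive group $L$ on $W$. Identify each $W_i$ with $W$ by an element of $G$. Then $L$-invariant labels on $W$ or on $W\oplus W$ become $G$-invariant labels on the summands of $V$ or of $V\oplus V$. Let $S$ be the group induced on $\Omega=\{1,\dots,n\}$, and let $K$ and $K_i$ be as in Lemma~\ref{chain}. We go through the cases of Lemma~\ref{primitive}.

Step 2. Case (a). By Theorem~\ref{quoted}(3), we can color $\Omega$ with five orbits of regular pairs so that the stabilizer in $S$ is trivial. Choose a pair of the assigned color in each $W_i\oplus W_i$. By Lemma~\ref{chain}, their sum is a regular pair for $G$.

Step 3. Case (b). Number the $L$-orbits on $W\oplus W$, and let $\rho_1,\rho_2$ be two orbits of regular pairs. Put $\Lambda=\{i:|K_i|\ge40\}$. Each $i\notin\Lambda$ has a list of $11$ orbits, different from $\rho_1$ and $\rho_2$, that contain regular pairs for $K_i$. By Lemma~\ref{lists}, we can color $\Omega\setminus\Lambda$ from these lists so that every element of $S$ preserving $\Lambda$ and this coloring fixes $\Omega\setminus\Lambda$ pointwise.

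Let $S_1$ be the pointwise stabilizer of $\Omega\setminus\Lambda$ in $S$. If $\Lambda\neq\emptyset$, apply Theorem~\ref{coloring} to $S_1$ on $\Lambda$, with every palette equal to $0$ on $\{0,1\}$. This gives a coloring of $\Lambda$ by $\rho_1,\rho_2$ whose stabilizer in $S_1$ has order at most $|S_1|^{1-\alpha}$. The stabilizer in $S$ of the combined coloring preserves $\Lambda$, and so lies in $S_1$. In each $W_i\oplus W_i$ choose a regular pair for $K_i$ of the assigned color. Lemma~\ref{chain} gives $(x,y)\in V\oplus V$ with
\[|(x,y)^G|\ge|G|/|S_1|^{1-\alpha}.\]
We have $40^{1-2\alpha}>24^{\alpha/3}$, since their logarithms are $0.677\ldots$ and $0.666\ldots$. Hence Theorem~\ref{quoted}(2) gives
\[|G|^{1-2\alpha}\ge40^{(1-2\alpha)|\Lambda|}\,|S_1|^{1-2\alpha}\ge|S_1|^{1-\alpha}.\]
Thus $|x^G||y^G|\ge|G|^{2\alpha}$, and one of $x,y$ has a large enough orbit.

Step 4. Cases (c) and (d). Each $K_i$ is subnormal in $L$, so the palette $f_{K_i}$ of Lemma~\ref{small} is good. By Theorem~\ref{coloring} there is a coloring $c$ of $\Omega$ with $\val(c)\ge0$. Choose $v_i\in W_i$ with $s(v_i)=c(i)$ attaining $f_{K_i}(c(i))$, and put $v=\sum_iv_i$. By Lemma~\ref{chain},
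\[\log|v^G|-\alpha\log|G|\ge\val(c)\ge0.\]

Step 5. The example. The group $G=(\GL(2,3)\wr S_4)\wr S_4$ has order $48^{16}\cdot24^5=2^{79}3^{21}$. The orbits of $\GL(2,3)\wr S_4$ on $\FF_3^8$ have sizes $\binom4j8^j$, namely $2^{12}$, $2^{11}$, $384$, $32$ and $1$. An orbit of $G$ corresponds to a multiset of four of these orbits. Its size is the product of their sizes times a multinomial coefficient. For the multiplicity patterns $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$, the largest sizes are $2^{48}$ times $1$, $2$, $3/2$, $9/16$ and $9/1024$ respectively. So $m(G,\FF_3^{32})=2^{49}=|G|^{\alpha}$.
\end{proof}

\section{Character degrees and the Fitting subgroup}

For ordinary characters, the sharper inequality of Gluck's conjecture is now known \cite{Zh}. Its proof uses ordinary characters of the inertia group of a linear character $\lambda$ of $\bF(G)$. A large orbit gives a different kind of information, since it bounds from below the degree of every character lying over $\lambda$, ordinary or modular.

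\begin{proof}[Proof of Theorem B]
By a theorem of Gasch\"utz and duality \cite[Theorem 1.12 and Proposition 12.1]{MW}, $\Irr(\bF(G)/\Phi(G))$ is a faithful completely reducible module for $G/\bF(G)$, where $\Phi(G)$ is the Frattini subgroup. Theorem A provides $\lambda$.

For sharpness, let $H$ be the extremal group of Theorem A and take $G=\FF_3^{32}\rtimes H$. Then $\bF(G)=\FF_3^{32}$. Since $H$ is closed under transposition, it has the same orbit sizes on $\Irr(\bF(G))$ as on $\bF(G)$.

If $O_p(G)=1$, then $\bF(G)$ is a $p'$-group, so $\lambda$ is an irreducible $p$-Brauer character of $\bF(G)$. By Clifford's theorem, every irreducible $p$-Brauer character of $G$ lying over $\lambda$ has degree at least $|G:I_G(\lambda)|$.
\end{proof}

Remark: Every $\chi\in\Irr(G)$ lying over $\lambda$ satisfies $|G:\bF(G)|\le\chi(1)^{\gamma}$. Hence the exponent $2.595$ in Moret\'o's bound by the average degree over $\lambda$ \cite[Theorem 3.2]{Mor} can be replaced by $\gamma$. Theorem A also shows that a solvable primitive permutation group with point stabilizer $H$ has a subdegree at least $|H|^{1/\gamma}$, with equality in degree $3^{32}$. We do not claim that $\gamma$ is the best exponent in the statement on Brauer characters.

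\end{document}
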